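\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{assumption}{Assumption}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\E}{\mathbb E}
\newcommand{\mmse}{\operatorname{mmse}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ja}{J_{\mathrm{aff}}}
\newcommand{\ca}{c_{\mathrm{aff}}}

\title{Symmetry Breaking and Spherical Codes in Witsenhausen's Counterexample}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Witsenhausen's counterexample is invariant under reflection whenever its prior is symmetric, and searches for its solution are often confined to odd controllers. We show that this restriction can exclude every optimal controller. On the line, this happens for even, strongly log-concave priors arbitrarily close to a Gaussian. In every dimension $d\geq2$ it happens for exactly Gaussian priors, which can be taken isotropic when $d=2,3$. The Gaussian result follows from a sharp asymptotic formula: as the control weight vanishes, the saving over affine control equals an explicit function times the maximal size of a spherical code, and every optimal controller realizes such a code. The exactly Gaussian problem on the line remains open.
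\end{abstract}

\tableofcontents

\section{Introduction}

Witsenhausen's counterexample \cite{W} is the basic model of decentralized control with nonclassical information. Given a state $X\sim P$ in $\R^d$, an independent noise $Z\sim\mathcal N(0,I_d)$ and a weight $k>0$, one minimizes
\begin{equation}\label{eq:cost}
J(f,g):=k^2\,\E|f(X)-X|^2+\E\bigl|f(X)-g(f(X)+Z)\bigr|^2
\end{equation}
over Borel maps $f,g:\R^d\to\R^d$. The controller $f$ pays to move the state, and the estimator $g$ tries to recover the result from a noisy observation. Even for Gaussian $P$, quantizers can beat affine strategies by an unbounded factor \cite{MS}. Strategies based on lattices come within a constant factor of the optimum in every dimension \cite{GPS}. Wu and Verd\'u \cite{WV} rewrote the optimal cost as a problem with a Wasserstein penalty,
\begin{equation}\label{eq:transport}
J^*=\min_Q\bigl\{k^2W_2^2(P,Q)+\mmse(Q)\bigr\},
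\end{equation}
where $Q$ is the law of $f(X)$ and $\mmse(Q)$ is the smallest estimation error for that law.

However, the first term in \eqref{eq:transport} is convex in $Q$ and the second is concave, so averaging a minimizer with its mirror image need not give a minimizer. This raises the following question, which to our knowledge goes back to \cite{WV}: \emph{if $P$ is symmetric, is there an odd optimal controller?} Oddness is a common restriction in numerical work; see, for example, \cite{LLH}. Recent papers on the scalar Gaussian problem determine when linear strategies are optimal \cite{LL}, exclude closed forms otherwise \cite{ET}, and describe the central steps of an optimal controller at the benchmark parameters without assuming symmetry \cite{QSDL}. These results do not answer the question.

Our first result answers it in the negative. Theorem~\ref{thm:line} gives even, real analytic, strongly log-concave densities on $\R$ for which no optimal controller is odd. Both the density and the second derivative of its logarithm are within a factor $1\pm\varepsilon$ of those of a Gaussian.

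We then turn to exactly Gaussian priors. Let $P=\mathcal N(0,\sigma^2I_d)$ with $\sigma>1/2$, and let $\Ja$ be the optimal affine cost. For all $\sigma$ outside a countable set, Theorem~\ref{thm:gauss} gives
\[
\Ja-J^*=\bigl(N(d,\theta)+o(1)\bigr)G_k\quad(k\to0),\qquad 2\sin\frac\theta2=1-\frac1{4\sigma^2}.
\]
Here $G_k$ is explicit and independent of $d$, and $N(d,\theta)$ is the largest number of unit vectors in $\R^d$ with pairwise angles at least $\theta$. Every optimal controller sends most of the mass close to the origin. To leading order, it divides the rest equally among $N(d,\theta)$ distant clusters whose directions form such a spherical code. There are seven clusters for $(d,\sigma)=(2,6/5)$ and thirteen for $(d,\sigma)=(3,2)$, so in these cases no optimal controller is odd. Allowing a general covariance gives Gaussian examples in every dimension $d\geq2$.

Both proofs rest on one observation. For small $k$, two relevant actions must either nearly coincide or lie at distance at least about $\sqrt{8\log k^{-2}}$. The estimation cost therefore acts as a packing constraint, and optimal packings need not be symmetric. Several ingredients have appeared before. Well separated actions underlie the constructions in \cite{W,MS,GPS}. Lu and Li \cite{LL} improve on linear control by changing it on a distant tail, and the threshold $\sigma=1/2$ on the line is theirs. Quartz et al.\ \cite{QSDL} use the trade-off between the risks at different actions and the overlap between groups of actions; Section~\ref{sec:tools} gives the elementary versions we need. What we add is the reduction to packing problems, with enough precision in the Gaussian case to count the clusters.

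Section~\ref{sec:form} fixes the setting and Section~\ref{sec:main} contains the statements. After the estimates of Section~\ref{sec:tools}, we treat the line in Section~\ref{sec:line} and Gaussian priors in Section~\ref{sec:gauss}. Appendix~\ref{app} computes the saving from a single cluster.

\section{Problem Formulation}\label{sec:form}

\subsection{Notation and preliminaries}

We write $\varphi$ for the standard Gaussian density on $\R^d$, and $\phi$ and $\bar\Phi$ for the standard Gaussian density and upper tail on $\R$. For a Borel set $A\subset\R^d$, let $\E[U;A]:=\E[U\mathbf 1_{\{X\in A\}}]$. Inside expectations, $f$ stands for $f(X)$. Set
\[
L:=\log k^{-2},\qquad \Delta:=\sqrt{8L}.
\]
Unless stated otherwise, asymptotic notation refers to $k\to0$. The positive constants $c,C$ do not depend on $k$ and may change between lines. A measure is \emph{symmetric} if it is invariant under $x\mapsto-x$. The \emph{risk} of an estimator $g$ at an action $a\in\R^d$ is
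\[
h(a):=\E|a-g(a+Z)|^2,
\]
so that $J(f,g)=\E[k^2|f-X|^2+h(f)]$.

A \emph{$\theta$-code} is a set of unit vectors with pairwise angles at least $\theta$. Let $N(m,\theta)$ be the largest size of a $\theta$-code in $\R^m$. Let $N^+(m,\theta)$ be the largest size when all angles must exceed $\theta$. These numbers differ only if $\theta$ is the best possible separation for some number of points, hence for only countably many $\theta$.

\subsection{Optimal, odd and affine strategies}

All priors below are absolutely continuous, symmetric and square integrable. We recall three standard facts.

\medskip
\noindent\emph{Existence.}
For a law $Q$ with finite second moment,
\[
\mmse(Q)=\int\biggl(\int|a|^2\varphi(y-a)\,Q(da)-\frac{|\int a\,\varphi(y-a)\,Q(da)|^2}{\int\varphi(y-a)\,Q(da)}\biggr)dy .
\]
The integrand is nonnegative and weakly continuous in $Q$, so $\mmse$ is weakly lower semicontinuous by Fatou's lemma. Minimizing sequences in \eqref{eq:transport} have bounded second moments, and hence the minimum is attained. By Brenier's theorem \cite[Theorem~2.12]{V}, the optimal coupling of $P$ and $Q$ is unique and induced by a map. Thus the minimizers in \eqref{eq:transport} are exactly the laws of $f(X)$ for optimal pairs $(f,g)$.

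\medskip
\noindent\emph{Odd controllers.}
An odd $f$ produces a symmetric $Q$. Conversely, the Brenier map onto a symmetric $Q$ is odd, by uniqueness. Symmetric laws form a weakly closed set, so the infimum $J_{\mathrm{odd}}$ of \eqref{eq:cost} over odd $f$ is attained. Consequently, $J_{\mathrm{odd}}>J^*$ if and only if no minimizer in \eqref{eq:transport} is symmetric.

\medskip
\noindent\emph{Affine strategies.}
Let $P=\mathcal N(0,\Sigma)$, in coordinates where $\Sigma=\operatorname{diag}(\sigma_j^2)$. Suppose $f$ is affine and $\operatorname{Cov}f(X)$ has eigenvalues $s_j^2$, ordered like the $\sigma_j^2$. The least estimation error is $\sum_js_j^2/(1+s_j^2)$, and $\E|f-X|^2\geq\sum_j(s_j-\sigma_j)^2$ by von Neumann's trace inequality. Hence $\Ja$ is attained by $f(x)=\Lambda x$ and $g(y)=Ty$ with diagonal $\Lambda,T$. Each is optimal given the other, so their entries satisfy
\[
t_j=\frac{\lambda_j^2\sigma_j^2}{1+\lambda_j^2\sigma_j^2},\qquad \lambda_j=\frac{k^2}{k^2+(1-t_j)^2}.
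\]
Since $t_j\leq\Ja\leq k^2\E|X|^2$, we get $\Lambda=O(k^2)$ and then $T=O(k^4)$. Completing the square gives, for all $a,x\in\R^d$,
\begin{equation}\label{eq:square}
k^2|a-x|^2+\E|a-T(a+Z)|^2=\ca(x)+(a-\Lambda x)^\top K(a-\Lambda x),
\end{equation}
where $K:=k^2I_d+(I_d-T)^2\to I_d$ and
\begin{equation}\label{eq:caff}
\ca(x):=\sum_j\bigl(k^2(1-\lambda_j)x_j^2+t_j^2\bigr)=k^2|x|^2+O\bigl(k^4(1+|x|^2)\bigr),\qquad \E\,\ca(X)=\Ja .
\end{equation}

\section{Main Results}\label{sec:main}

\subsection{Symmetry breaking on the line}

\begin{theorem}\label{thm:line}
Let $d=1$ and $\varepsilon\in(0,1)$. For every sufficiently large $\kappa$ there is $k_0>0$ such that the following holds for $0<k<k_0$. Set $\sigma:=\kappa\Delta$, and let $P$ have the even density
\[
\rho(x)\propto e^{-x^2/(2\sigma^2)}\bigl(1+\kappa^{-3}\cos(4\pi x/\Delta)\bigr).
\]
Then, for all $x\in\R$,
\begin{equation}\label{eq:close}
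\biggl|\frac{\rho(x)}{\sigma^{-1}\phi(x/\sigma)}-1\biggr|\leq\varepsilon,\qquad \bigl|\sigma^2(\log\rho)''(x)+1\bigr|\leq\varepsilon,
\end{equation}
and $J_{\mathrm{odd}}>J^*$. In particular, no optimal controller is odd.
\end{theorem}

In scalar quantization with a fixed number of levels, log-concavity makes the optimal quantizer unique \cite{K}, and therefore symmetric when the density is even. Theorem~\ref{thm:line} shows that Witsenhausen's problem has no such criterion.

\subsection{Sharp asymptotics for Gaussian priors}

\begin{assumption}\label{ass}
The prior is $P=\mathcal N(0,\Sigma)$, with $\Sigma$ positive definite and independent of $k$. The largest eigenvalue $\sigma^2$ of $\Sigma$ exceeds $1/4$. Its eigenspace is denoted by $\mathcal E$, and $m:=\dim\mathcal E$.
\end{assumption}

Define
\[
\nu:=\frac1{8\sigma^2}\in\Bigl(0,\frac12\Bigr),\qquad \theta:=2\arcsin\Bigl(\frac12-\nu\Bigr),\qquad \beta:=\frac{2\nu}{(\frac12-\nu)^2},\qquad b:=\frac14-\nu^2 .
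\]
The distance $r_k$ of a cluster from the origin, its mass $p_k^*$ and its saving $G_k$ will be
\[
r_k:=\frac{\sqrt{2L}}{\frac12-\nu},\qquad p^*_k:=e^{-(1+\beta)}\Bigl(\frac{k^2}{bH_k}\Bigr)^{\beta},\qquad G_k:=\frac{k^2p_k^*}{\beta b},
\]
where
\[
H_k:=\frac{\sqrt{\pi/2}\;r_k}{\cos\pi\nu}\Bigl(\frac{4\pi\beta L}{e^2}\Bigr)^{b/(4\nu)} .
\]
Thus $G_k$ is a constant multiple of $k^{2+2\beta}L^{-\beta(1/2+b/(4\nu))}$, and
\begin{equation}\label{eq:relations}
\nu r_k^2=\beta L,\qquad 2r_k\sin(\theta/2)=\Delta,\qquad \log(1/p_k^*)\sim\beta L .
\end{equation}

\begin{theorem}\label{thm:gauss}
Under Assumption~\ref{ass}, let $N:=N(m,\theta)$ and $N^+:=N^+(m,\theta)$.
\begin{itemize}
\item[(i)] We have
\[
N^+\leq\liminf_{k\to0}\frac{\Ja-J^*}{G_k}\leq\limsup_{k\to0}\frac{\Ja-J^*}{G_k}\leq N .
\]
\item[(ii)] Suppose $N^+=N$, and let $f_k$ be optimal controllers along a sequence $k\to0$. Then there are a subsequence and a $\theta$-code $\{e_1,\dots,e_N\}\subset\mathcal E$ such that
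\[
\frac1{p_k^*}\,\mathbb P\Bigl(\frac{f_k(X)}{r_k}\in\cdot\,,\ |f_k(X)|>1\Bigr)\longrightarrow\sum_{i=1}^N\delta_{e_i}\qquad\text{weakly.}
\]
\end{itemize}
\end{theorem}

\begin{remark}
\begin{enumerate}
\item For $d=1$ we obtain $\Ja-J^*\sim2G_k$ for every $\sigma>1/2$. This range cannot be enlarged, because linear strategies are optimal for $\sigma\leq1/2$ \cite{LL}.
\item By compactness, $N(d,\theta)=N^+(d,\theta)=N(d,\pi/3)$ for $\theta$ slightly below $\pi/3$. Hence, for $\Sigma=\sigma^2I_d$ with $\sigma$ large enough, the ratio of the savings in dimensions $d$ and $1$ tends to half the kissing number of $\R^d$.
\end{enumerate}
\end{remark}

\subsection{Symmetry breaking for Gaussian priors}

\begin{corollary}\label{cor}
Under Assumption~\ref{ass}, suppose that $N^+=N$ and that no $\theta$-code of size $N$ in $\R^m$ is invariant under $e\mapsto-e$. Then $J_{\mathrm{odd}}>J^*$ for all sufficiently small $k$. This applies in each of the following cases.
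\begin{itemize}
\item[(i)] $\Sigma=\sigma^2I_2$, where
\[
\Bigl(4-8\sin\frac\pi{n+1}\Bigr)^{-1/2}<\sigma<\Bigl(4-8\sin\frac\pi n\Bigr)^{-1/2}
\]
for some odd $n\geq7$. For $n=7$, this interval contains $[1.04,1.37]$.
\item[(ii)] $\Sigma=4I_3$.
\item[(iii)] $d\geq3$ and $\Sigma=\operatorname{diag}(\sigma^2,\sigma^2,\tau^2,\dots,\tau^2)$, with $\sigma$ as in (i) and any $0<\tau<\sigma$.
\end{itemize}
\end{corollary}

Two cases are not settled here. We do not know whether optimal controllers are always odd when $d=1$ and $P$ is exactly Gaussian. For isotropic Gaussian priors with $d\geq4$, Corollary~\ref{cor} gives a sufficient condition on spherical codes, which we have not verified.

\section{Separation and Overlap Estimates}\label{sec:tools}

The first lemma is the source of the packing constraint.

\begin{lemma}\label{lem:sep}
Let $g$ be any estimator and let $s:=|a-a'|$. Then $h(a)+h(a')\geq s^2\bar\Phi(s/2)$. In particular, if $h(a),h(a')\leq C_0k^2L$, then
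\[
s\leq Ck\sqrt L\qquad\text{or}\qquad s\geq(1-o(1))\Delta,
\]
where $C$ and the term $o(1)$ depend only on $C_0$.
\end{lemma}

\begin{proof}
For every $y$ we have $|a-g(y)|^2+|a'-g(y)|^2\geq s^2/2$. Integrate this against $\min\{\varphi(y-a),\varphi(y-a')\}$, which has total mass $2\bar\Phi(s/2)$. For the second claim, note that $s^2\bar\Phi(s/2)$ is at least $cs^2$ when $s\leq1$, and at least $ce^{-s^2/8}$ when $s\geq1$.
\end{proof}

Next, fix a square integrable $f$ and a Borel partition $A_0,\dots,A_n$ of $\R^d$, up to a null set, into sets of positive probability. Define
\begin{gather*}
q_i(y):=\E[\varphi(y-f);A_i],\qquad g_i(y):=\frac{\E[f\varphi(y-f);A_i]}{q_i(y)},\\
R_i:=\E\bigl[|f-g_i(f+Z)|^2;A_i\bigr],\qquad \omega_{ij}:=\frac{q_iq_j}{q_i+q_j}|g_i-g_j|^2 .
\end{gather*}
Since $g_i$ is a conditional mean, every estimator $g$ satisfies
\begin{equation}\label{eq:pyth}
\E\bigl[|f-g(f+Z)|^2;A_i\bigr]=R_i+\int q_i|g_i-g|^2\,dy .
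\end{equation}

\begin{lemma}\label{lem:overlap}
Let $Q$ be the law of $f(X)$. For disjoint Borel sets $D_1,\dots,D_n\subset\R^d$,
\[
R_0+\sum_{i=1}^n\int_{D_i}\omega_{0i}\leq\mmse(Q)\leq\sum_{i=0}^nR_i+\sum_{i<j}\int\omega_{ij}.
\]
\end{lemma}

\begin{proof}
By \eqref{eq:pyth}, $\mmse(Q)=\sum_iR_i+\int\min_v\sum_iq_i|g_i-v|^2\,dy$. The minimum equals $\sum_{i<j}q_iq_j|g_i-g_j|^2/\sum_lq_l$, which is at most $\sum_{i<j}\omega_{ij}$. Keeping only the terms with indices $0$ and $i$ before minimizing shows that it is at least $\omega_{0i}$.
\end{proof}

\section{Symmetry Breaking on the Line}\label{sec:line}

In the setting of Theorem~\ref{thm:line}, $W:=X/\Delta$ has the density
\[
\varrho(w)\propto e^{-w^2/(2\kappa^2)}\bigl(1+\kappa^{-3}\cos4\pi w\bigr),
\]
which does not depend on $k$. As $\kappa\to\infty$, we have $(\log\varrho)''=-\kappa^{-2}+O(\kappa^{-3})$ uniformly, so \eqref{eq:close} holds for large $\kappa$. For such $\kappa$, the density $\varrho$ is strictly decreasing on $[0,\infty)$, and $(\log\varrho)'(w)\to-\infty$ as $w\to\infty$.

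Call a nonempty set $S\subset\R$ \emph{separated} if its points are at mutual distance at least $1$. Put
\[
V(S):=\E\dist(W,S)^2,\qquad V^*:=\inf\{V(S):S\text{ separated}\}.
\]
We first solve the symmetry question for this limiting problem.

\begin{lemma}\label{lem:rods}
For large $\kappa$, no separated set with $S=-S$ attains $V^*$.
\end{lemma}

\begin{proof}
Suppose that such a set $S$ exists.

\smallskip
\noindent\emph{Step 1: $S$ is $\Z$ or $\Z+\frac12$.}
Adding a point strictly lowers $V$. Hence $S$ is unbounded and all its gaps are shorter than $2$. Let $s_1<s_2<\cdots$ be its positive points, and let $s_0\in\{0,-s_1\}$ be the predecessor of $s_1$. Set $u_j:=(s_j-s_{j-1})/2\in[\frac12,1)$. For $j\geq1$, the points nearest to $s_j$ form the interval $[s_j-u_j,s_j+u_{j+1}]\subset[0,\infty)$. Define
\[
I_j:=\int_{-u_j}^{u_{j+1}}t\,\varrho(s_j+t)\,dt .
\]
If $u_j>\frac12$, we may move $s_j$ to the left by a small $t>0$ and keep the set separated. This changes $V$ by at most $2tI_j+t^2$, so $I_j\geq0$. Since $\varrho$ is strictly decreasing on the interval, this forces $u_{j+1}>u_j$. By induction, $I_l\geq0$ for all $l\geq j$. On the other hand,
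\[
I_l\leq\tfrac12\varrho(s_l)-\tfrac3{32}\varrho\bigl(s_l-\tfrac14\bigr)<0
\]
for large $l$, because $(\log\varrho)'\to-\infty$. Therefore $u_j=\frac12$ for every $j\geq1$, as claimed.

\smallskip
\noindent\emph{Step 2: $\Z+\frac14$ is better.}
The Fourier series of $\dist(\cdot,\Z)^2$ and the evenness of $\varrho$ give
\[
V(\Z+s)=\frac1{12}+\sum_{n\geq1}\frac{(-1)^n\cos2\pi ns}{\pi^2n^2}\,\E\cos2\pi nW .
\]
With $\gamma_n:=e^{-2\pi^2\kappa^2n^2}$, we have
\[
\E\cos2\pi nW=\frac{\gamma_n+\frac12\kappa^{-3}(\gamma_{n-2}+\gamma_{n+2})}{1+\kappa^{-3}\gamma_2}.
\]
Hence, as $\kappa\to\infty$ and uniformly in $s$,
\[
V(\Z+s)=\frac1{12}+\frac{\cos4\pi s}{8\pi^2\kappa^3}+O\bigl(e^{-2\pi^2\kappa^2}\bigr).
\]
For large $\kappa$, the value at $s=\frac14$ is smaller than the values at $s=0$ and $s=\frac12$. This contradicts the optimality of $S$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:line}]
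Fix $\kappa$ so large that \eqref{eq:close} and Lemma~\ref{lem:rods} hold.

\smallskip
\noindent\emph{Step 1: upper bound.}
Let $S$ be separated and $\eta>0$. Take both $f$ and $g$ to be a nearest-point map onto $(1+\eta)\Delta S$. The error $|f-g(f+Z)|$ is at most $2|Z|$, and it vanishes when $|Z|<(1+\eta)\sqrt{2L}$. Thus $J(f,g)=k^2\Delta^2V((1+\eta)S)+o(k^2)$. Letting $\eta\downarrow0$ by dominated convergence, and then optimizing over $S$, gives
\begin{equation}\label{eq:rod-upper}
\limsup_{k\to0}\frac{J^*}{k^2\Delta^2}\leq V^* .
\end{equation}

\smallskip
\noindent\emph{Step 2: passage to the limit.}
Suppose that, along a sequence $k\to0$, there are optimal pairs $(f_k,g_k)$ with $f_k$ odd. Let $h_k$ be the risk of $g_k$, and let $Q_k$ be the law of $f_k(X)/\Delta$. By \eqref{eq:rod-upper}, a subsequence of $(Q_k)$ converges weakly to a symmetric law $Q$ with $W_2^2(\varrho\,dw,Q)\leq V^*$. Its support $S$ therefore satisfies $S=-S$ and $V(S)\leq V^*$.

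Let $s\neq s'$ be points of $S$, and let $0<\eta<|s-s'|/4$. The $\eta$-neighborhoods of $s$ and $s'$ eventually have $Q_k$-mass bounded away from zero. Also, $\E h_k(f_k)\leq Ck^2L$ by \eqref{eq:rod-upper}. By Markov's inequality there are actions $a,a'$ with $|a/\Delta-s|<\eta$, $|a'/\Delta-s'|<\eta$ and $h_k(a),h_k(a')=O(k^2L)$. Lemma~\ref{lem:sep} gives $|s-s'|\geq1-2\eta$. Hence $S$ is separated, contradicting Lemma~\ref{lem:rods}.
\end{proof}

\section{Asymptotics and Symmetry Breaking for Gaussian Priors}\label{sec:gauss}

Assumption~\ref{ass} is in force throughout this section, and $k$ is small. Constants and error terms depend only on $\Sigma$. Fix $R$ so large that the ball $\Omega:=\{|x|\leq R\sqrt L\}$ satisfies
\begin{equation}\label{eq:tail}
\E[1+|X|^2;\Omega^c]\leq k^{2\beta+2}.
\end{equation}

\subsection{The saving from a spherical code}

We begin with one cluster of mass $p\in(0,1)$ at the point $\alpha e$, where $\alpha>0$ and $|e|=1$. Put
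\[
\ell:=\log(1/p),\qquad \xi:=\bar\Phi^{-1}(p),\qquad z:=\frac\alpha2-\frac\ell\alpha .
\]
A standard Gaussian variable has integral at most $\phi(\xi)$ over an event of probability $p$. Hence, whenever $P(A)=p$,
\begin{equation}\label{eq:bathtub}
\E[2\alpha e\cdot X-\alpha^2;A]\leq\Gamma(\alpha,p):=2\alpha\sigma\phi(\xi)-\alpha^2p,
\end{equation}
with equality if $e\in\mathcal E$ and $A=\{e\cdot x>\sigma\xi\}$. The left side is the reduction in $\E|f-X|^2$ obtained by sending $A$ to $\alpha e$ instead of $0$. The resulting estimation error is described by
\[
\omega_{\alpha e,p}(y):=\alpha^2\,\frac{p\,\varphi(y)\varphi(y-\alpha e)}{\varphi(y)+p\,\varphi(y-\alpha e)},\qquad M(\alpha,p):=\frac{\pi}{\cos\pi\nu}\,\alpha p\,\phi(z).
\]
We will use the identity
\begin{equation}\label{eq:ratio}
p\,\varphi(y-\alpha e)/\varphi(y)=\exp\bigl(\alpha(e\cdot y-\alpha+z)\bigr).
\end{equation}
A family $(\alpha,p)$, indexed by $k\to0$ or by a sequence of such $k$, is called \emph{critical} if $\alpha\sim r_k$ and $\ell\sim\beta L$. The next proposition is proved in Appendix~\ref{app}.

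\begin{proposition}\label{prop:one}
\begin{itemize}
\item[(i)] For a critical family, $\int\omega_{\alpha e,p}\sim M(\alpha,p)$. The same holds for the integral over the ball with center $(\alpha-z)e$ and radius $L^{1/4}$.
\item[(ii)] For a critical family and any $\varepsilon_k\to0$,
\[
\limsup_{k\to0}\frac{k^2\Gamma(\alpha,p)-(1+\varepsilon_k)M(\alpha,p)}{G_k}\leq1 .
\]
If this ratio tends to $1$, then $p\sim p_k^*$.
\item[(iii)] There is a critical family with $p=p_k^*$, $M(\alpha,p)=O(G_k)$ and $k^2\Gamma(\alpha,p)-M(\alpha,p)\sim G_k$.
\end{itemize}
\end{proposition}

Placing such a cluster in each direction of a code gives the first inequality of Theorem~\ref{thm:gauss}.

\begin{proposition}\label{prop:upper}
We have $\Ja-J^*\geq(N^+-o(1))G_k$.
\end{proposition}

\begin{proof}
Choose $\theta'>\theta$ and a $\theta'$-code $e_1,\dots,e_{N^+}$ in $\mathcal E$. Take $(\alpha,p)$ from Proposition~\ref{prop:one}(iii), so that $G_k$ is a constant multiple of $k^2p$. Set
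\[
U_i:=\{e_i\cdot x>\sigma\xi\},\qquad A_i:=U_i\setminus\bigcup_{j\neq i}U_j,\qquad A_0:=\R^d\setminus\bigcup_{i\geq1}A_i .
\]
Let $f:=\alpha e_i$ on $A_i$ for $i\geq1$, and let $f(x):=\Lambda x\,\mathbf 1_\Omega(x)$ on $A_0$.

Since $|e_i+e_j|\leq2\cos(\theta'/2)$ and $\xi^2/2\sim\ell$, there is $\eta>0$ such that
\[
P(U_i\cap U_j)\leq\mathbb P\bigl((e_i+e_j)\cdot X>2\sigma\xi\bigr)\leq p^{1+\eta}\qquad(i\neq j).
\]
Splitting integrals over $\Omega$ and $\Omega^c$, we deduce from \eqref{eq:caff}, \eqref{eq:tail} and the equality case of \eqref{eq:bathtub} that
\begin{equation}\label{eq:up1}
\E[\ca(X)-k^2|f-X|^2;A_i]=k^2\Gamma(\alpha,p)+o(G_k)\qquad(i\geq1).
\end{equation}
In the notation of Lemma~\ref{lem:overlap}, $R_i=0$ for $i\geq1$. Comparing $g_0$ with the estimator $T$, and using \eqref{eq:square} and \eqref{eq:tail}, gives
\begin{equation}\label{eq:up2}
k^2\E[|f-X|^2;A_0]+R_0\leq\E[\ca(X);A_0]+o(G_k).
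\end{equation}

It remains to bound the overlaps. On $A_0$ we have $|f|\leq k$, so $|g_0|\leq k$ and $q_0(y)\leq e^{k|y|}\varphi(y)$. Also, $q_i(y)\leq p\,\varphi(y-\alpha e_i)$. Hence $\omega_{0i}\leq(1+o(1))\omega_{\alpha e_i,p}$ on $\{|y|\leq L\}$. Outside this ball, $\omega_{0i}\leq(\alpha+1)^2q_i$ has integral $o(G_k)$. By Proposition~\ref{prop:one},
\[
\int\omega_{0i}\leq M(\alpha,p)+o(G_k).
\]
For $1\leq i<j$, \eqref{eq:relations} gives $\alpha|e_i-e_j|/2\geq(1+\eta)\sqrt{2L}$ after decreasing $\eta$. Therefore
\[
\int\omega_{ij}\leq4\alpha^2\int\min\{q_i,q_j\}\leq8\alpha^2p\,\bar\Phi\bigl((1+\eta)\sqrt{2L}\bigr)=o(k^2p).
\]
Lemma~\ref{lem:overlap}, \eqref{eq:up1} and \eqref{eq:up2} now yield $\Ja-J^*\geq N^+\bigl(k^2\Gamma(\alpha,p)-M(\alpha,p)\bigr)-o(G_k)$.
\end{proof}

\subsection{Clusters of an optimal controller}

From now on, $(f,g)$ is an optimal pair. We use two classical necessary conditions \cite{W}. First, replacing $(f,g)$ by $(f-v,\,g(\cdot+v)-v)$ leaves the estimation error unchanged, so $\E f=0$. Second, for each fixed $a\in\R^d$,
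\begin{equation}\label{eq:best}
k^2|f(x)-x|^2+h(f(x))\leq k^2|a-x|^2+h(a)\qquad\text{for almost every }x,
\end{equation}
since otherwise we could lower the cost by setting $f=a$ where this fails.

\begin{lemma}\label{lem:clusters}
There is $c_0\in(0,1)$ such that the following holds with $\delta:=k^{c_0}$. Up to a null set, $\Omega$ has a Borel partition $A_0,\dots,A_n$ with $n\leq C$ and $p_i:=P(A_i)>0$, and there are points $a_0=0,a_1,\dots,a_n$, such that:
\begin{itemize}
\item[(i)] $P(A_0^c)\leq\delta$, $|f|\leq\delta$ on $A_0$, and $|f-a_i|\leq Ck\sqrt L$ on $A_i$ for $i\geq1$;
\item[(ii)] $|a_i|\leq C\sqrt L$, and $|a_i-a_j|\geq(1-o(1))\Delta$ for $0\leq i<j\leq n$;
\item[(iii)] $2a_i\cdot x\geq|a_i|^2-C$ for $x\in A_i$ and $i\geq1$.
\end{itemize}
\end{lemma}

\begin{proof}
The pair $(0,0)$ has cost $k^2\E|X|^2$, so $\E[k^2|X|^2+k^2|f-X|^2+h(f)]\leq Ck^2$. Hence there is a point $\bar x$ such that $a:=f(\bar x)$ satisfies $|\bar x|+|a|\leq C$ and $h(a)\leq Ck^2$. Discard the null set on which \eqref{eq:best} fails for this $a$; it does not contain $\bar x$. For all remaining $x$,
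\begin{equation}\label{eq:growth}
|f(x)|\leq C(1+|x|),\qquad h(f(x))\leq Ck^2(1+|x|^2).
\end{equation}
By Lemma~\ref{lem:sep}, any two values of $f$ on $\Omega$ are either within $Ck\sqrt L$ of each other or at least $(1-o(1))\Delta$ apart. Thus $|f(x)-f(x')|\leq1$ is an equivalence relation on $\Omega$. It has at most $C$ classes, because the values lie in a ball of radius $C\sqrt L$. Discard the classes of probability zero.

Let $A_0$ be the class of $\bar x$. By \eqref{eq:growth}, it contains almost every $x$ with $|x|\leq c\sqrt L$. Consequently, $P(A_0^c)+\E[|f|;A_0^c]\leq k^{c}$. Since $\E f=0$, we obtain $|a|\leq Ck\sqrt L+Ck^c$. For $i\geq1$, let $a_i$ be any value of $f$ on $A_i$. Then (i) and (ii) hold if $c_0$ is small.

Finally, on $\Omega$, \eqref{eq:best} gives $|f(x)-x|^2\leq|a-x|^2+C\leq|x|^2+C$. Replacing $f(x)$ by $a_i$ changes the left side by $O(kL)$, which proves (iii).
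\end{proof}

The saving $G_k$ can be smaller than any prescribed power of $k$ when $\sigma$ is close to $1/2$. We therefore need a precise comparison between the central cluster and affine control.

\begin{lemma}\label{lem:bulk}
With $\bar p:=P(A_0^c)$,
\[
k^2\E[|f-X|^2;A_0]+R_0\geq\E[\ca(X);A_0]-Ck^2\bar p^{\,3/2}.
\]
\end{lemma}

\begin{proof}
\noindent\emph{Step 1: centering.}
Let $v:=\E[f-\Lambda X;A_0]/p_0$, $\tilde f:=f-v$ and $u:=\tilde f-\Lambda X$. Then $\E[u;A_0]=0$, and $|\tilde f|,|\Lambda X|\leq3\delta$ on $A_0$. The translation does not change $R_0$. By H\"older's inequality, the vector
\[
v':=\E[\tilde f-X;A_0]=-\E[(\Lambda-I_d)X;A_0^c]
\]
has norm at most $C\bar p^{\,3/4}$. Hence
\[
\E[|f-X|^2;A_0]-\E[|\tilde f-X|^2;A_0]=2v\cdot v'+p_0|v|^2\geq-|v'|^2/p_0\geq-C\bar p^{\,3/2},
\]
and it suffices to prove the lemma for $\tilde f$.

\smallskip
\noindent\emph{Step 2: an exact formula.}
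Put
\[
F_y(a):=(a-Ty)\varphi(y-a),\qquad \zeta(y):=\E[F_y(\tilde f);A_0],\qquad q(y):=\E[\varphi(y-\tilde f);A_0],
\]
and let $\|\cdot\|$ be the norm of $L^2(dy/q)$. Applying \eqref{eq:pyth} to the estimator $T$, and then \eqref{eq:square}, gives
\begin{equation}\label{eq:exact}
k^2\E[|\tilde f-X|^2;A_0]+R_0=\E[\ca(X);A_0]+\E[u^\top Ku;A_0]-\|\zeta\|^2 .
\end{equation}
Since $Ty=\E[\Lambda X\mid\Lambda X+Z=y]$, we have $\E F_y(\Lambda X)=0$. Together with $\E[u;A_0]=0$, this yields
\begin{equation}\label{eq:zeta}
\zeta(y)=\E\bigl[F_y(\tilde f)-F_y(\Lambda X)-DF_y(0)u;A_0\bigr]-\E[F_y(\Lambda X);A_0^c].
\end{equation}

\smallskip
\noindent\emph{Step 3: the bound on $\zeta$.}
We have $q(y)\geq ce^{-|y|}\varphi(y)$. For $|a|\leq1$, the second derivatives of $F_y$ at $a$ are bounded by $C(1+|y|)^3e^{|y|}\varphi(y)$. The first integrand in \eqref{eq:zeta} is therefore at most $C\delta|u|(1+|y|)^3e^{|y|}\varphi(y)$ in absolute value. So the first term has norm at most $C\delta\,\E[|u|;A_0]$.

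For the second term, $\varphi(y-a)^2/\varphi(y)=e^{|a|^2}\varphi(y-2a)$ and $T=O(k^4)$ give $\|F_\cdot(a)\|\leq C(|a|+k^4)e^{|a|^2}$ for all $a$. Since $\Lambda=O(k^2)$, the random variable $\|F_\cdot(\Lambda X)\|$ has $L^4$ norm at most $Ck^2$. By the inequalities of Minkowski and H\"older, the second term has norm at most $Ck^2\bar p^{\,3/4}$. Hence
\[
\|\zeta\|^2\leq C\delta^2\,\E[|u|^2;A_0]+Ck^4\bar p^{\,3/2}.
\]
As $\delta\to0$ and $K\to I_d$, the first summand is absorbed by $\E[u^\top Ku;A_0]$ in \eqref{eq:exact}.
\end{proof}

\subsection{Counting the clusters}

\begin{proof}[Proof of Theorem~\ref{thm:gauss}]
Use the partition of Lemma~\ref{lem:clusters}, with $\Omega^c$ as one further cell. For $1\leq i\leq n$, write
\[
\alpha_i:=|a_i|,\quad e_i:=\frac{a_i}{\alpha_i},\quad \ell_i:=\log\frac1{p_i},\quad z_i:=\frac{\alpha_i}2-\frac{\ell_i}{\alpha_i},\quad \Gamma_i:=\E[2a_i\cdot X-\alpha_i^2;A_i].
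\]
Let $p_{\max}:=\max_{1\leq i\leq n}p_i$, with $p_{\max}:=0$ if $n=0$. Since $A_i\subset\Omega$, we have $\Gamma_i\leq CLp_i$.

\smallskip
\noindent\emph{Step 1: an upper bound for the saving.}
On $A_i$ with $i\geq1$, \eqref{eq:caff} and Lemma~\ref{lem:clusters} give
\[
\ca(x)-k^2|f(x)-x|^2\leq k^2(2a_i\cdot x-\alpha_i^2)+Ck^3L .
\]
By \eqref{eq:tail}, $\E[\ca(X);\Omega^c]=o(G_k)$ and $\bar p^{\,3/2}\leq\delta^{1/2}(np_{\max}+k^{2\beta+2})$. Lemmas~\ref{lem:overlap} and~\ref{lem:bulk} therefore imply, for any disjoint Borel sets $D_i$,
\begin{equation}\label{eq:master}
\Ja-J^*\leq\sum_{i=1}^n\Bigl(k^2\Gamma_i-\int_{D_i}\omega_{0i}\Bigr)+Ck^{2+c_0/2}p_{\max}+o(G_k).
\end{equation}
Since $N^+\geq2$, the left side is at least $G_k$ by Proposition~\ref{prop:upper}. In particular, $n\geq1$. Taking one $D_i$ equal to $\R^d$ and the others empty, we find
\begin{equation}\label{eq:crude}
p_{\max}\geq\frac{c\,p_k^*}L,\qquad \int\omega_{0i}\leq Ck^2L\,p_{\max}\quad(1\leq i\leq n).
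\end{equation}
Call an index $i\geq1$ \emph{heavy} if $p_i\geq p_k^*/L^2$. An index attaining $p_{\max}$ is heavy, and $\ell_i\leq(1+o(1))\beta L$ for every heavy $i$. The other indices have total mass $o(p_k^*)$ and contribute at most $o(G_k)$ to \eqref{eq:master}.

\smallskip
\noindent\emph{Step 2: heavy clusters are critical.}
By Lemma~\ref{lem:clusters}, uniformly on $\{|y|\leq L\}$ we have $q_0\sim\varphi$, $q_i\sim p_i\varphi(\cdot-a_i)$ and $|g_0-g_i|\sim\alpha_i$. Thus
\begin{equation}\label{eq:omega}
\omega_{0i}=(1+o(1))\,\omega_{a_i,p_i}\qquad\text{on }\{|y|\leq L\}.
\end{equation}
Let $z_i^+:=\max\{z_i,0\}$, and consider the half-ball
\[
\bigl\{y:\ |y-(\alpha_i-z_i^+)e_i|\leq1,\ e_i\cdot y\leq\alpha_i-z_i^+\bigr\}.
\]
On this set, \eqref{eq:ratio} gives $p_i\varphi(y-a_i)\leq\varphi(y)$, and so $\omega_{a_i,p_i}(y)\geq\frac12\alpha_i^2p_i\varphi(y-a_i)$. Moreover, $|y-a_i|\leq z_i^++1$ there. Integrating and using \eqref{eq:crude}, we obtain
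\begin{equation}\label{eq:z}
\tfrac12(z_i^++1)^2\geq L-\log(p_{\max}/p_i)-o(L).
\end{equation}
In the other direction, Lemma~\ref{lem:clusters}(iii) places $A_i$ in the half-space $\{e_i\cdot x\geq\alpha_i/2-o(1)\}$. The Gaussian tail bound yields
\begin{equation}\label{eq:ell}
\ell_i\geq(1-o(1))\frac{\alpha_i^2}{8\,e_i^\top\Sigma e_i}\geq(1-o(1))\,\nu\alpha_i^2,
\end{equation}
and hence $z_i\leq(\frac12-\nu+o(1))\alpha_i$. Combined with \eqref{eq:z}, this shows that
\begin{equation}\label{eq:implies}
\log(p_{\max}/p_i)=o(L)\quad\Longrightarrow\quad\alpha_i\geq(1-o(1))\,r_k .
\end{equation}
Apply this to an index attaining $p_{\max}$. By \eqref{eq:ell} and \eqref{eq:relations}, $\log(1/p_{\max})\geq(1-o(1))\beta L$. It follows that $\ell_i\sim\beta L$ for every heavy $i$, so \eqref{eq:implies} applies to all of them. Using \eqref{eq:ell} once more, we conclude that
\begin{equation}\label{eq:critical}
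\ell_i\sim\beta L,\qquad \alpha_i\sim r_k,\qquad e_i^\top\Sigma e_i\to\sigma^2\qquad\text{for every heavy }i.
\end{equation}

\smallskip
\noindent\emph{Step 3: heavy clusters form a code.}
Given any sequence $k\to0$, pass to a subsequence along which the heavy indices are $1,\dots,n'$, with $n'$ fixed, and each $e_i$ converges. By \eqref{eq:critical}, the limits lie in $\mathcal E$. By Lemma~\ref{lem:clusters}(ii) and \eqref{eq:relations}, they are at mutual distance at least $2\sin(\theta/2)$. They form a $\theta$-code, so $n'\leq N$.

For heavy $i$, let $D_i$ be the ball with center $(\alpha_i-z_i)e_i$ and radius $L^{1/4}$. Let the other $D_i$ be empty. Since $\alpha_i-z_i\sim(\frac12+\nu)r_k$, these balls are eventually disjoint and contained in $\{|y|\leq L\}$. Also, $p_{\max}=p_k^*e^{o(L)}$, so $k^{2+c_0/2}p_{\max}=o(G_k)$. Now \eqref{eq:master}, \eqref{eq:bathtub}, \eqref{eq:omega} and Proposition~\ref{prop:one}(i) give
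\begin{equation}\label{eq:final}
\frac{\Ja-J^*}{G_k}\leq\sum_{i=1}^{n'}\frac{k^2\Gamma(\alpha_i,p_i)-(1+o(1))M(\alpha_i,p_i)}{G_k}+o(1).
\end{equation}
By Proposition~\ref{prop:one}(ii), each summand is at most $1+o(1)$. Together with Proposition~\ref{prop:upper}, this proves (i).

\smallskip
\noindent\emph{Step 4: the limiting measure.}
If $N^+=N$, the left side of \eqref{eq:final} tends to $N$. Hence $n'=N$ and every summand tends to $1$. Proposition~\ref{prop:one}(ii) then gives $p_i\sim p_k^*$ for each heavy $i$. Up to a null set, $\{|f|>1\}$ contains the heavy cells and misses $A_0$. The remaining cells, including $\Omega^c$, have total mass $o(p_k^*)$. On a heavy cell, $f/r_k-e_i\to0$ uniformly. This proves (ii).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor}]
If odd optimal controllers existed along a sequence $k\to0$, the measures in Theorem~\ref{thm:gauss}(ii) would be symmetric. Their limit would give a $\theta$-code of size $N$ invariant under $e\mapsto-e$. This proves the first assertion. An invariant code has even size, so it remains to check that $N^+=N$ is odd in each case.

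In (i) and (iii) we have $m=2$, and the condition on $\sigma$ says that $2\pi/(n+1)<\theta<2\pi/n$. Hence $N^+=N=n$.

In (ii) we have $m=3$ and $\theta=2\arcsin(15/32)\in(55.9^\circ,56^\circ)$. Musin and Tarasov proved that the largest possible minimal angle on the sphere in $\R^3$ is $57.13\ldots^\circ$ for thirteen points \cite{MT13} and $55.67\ldots^\circ$ for fourteen points \cite{MT14}. Hence $N^+=N=13$.
\end{proof}

\begin{thebibliography}{99}
\bibitem{ET} S.~R. Etesami and B.~Touri. Witsenhausen's counterexample: the optimal controller is either linear or has no closed form. arXiv:2612.45026.
\bibitem{GPS} P.~Grover, S.~Y. Park and A.~Sahai. Approximately optimal solutions to the finite-dimensional Witsenhausen counterexample. \emph{IEEE Trans. Automat. Control} 58 (2013). arXiv:1003.0514.
\bibitem{K} J.~C. Kieffer. Uniqueness of locally optimal quantizer for log-concave density and convex error weighting function. \emph{IEEE Trans. Inform. Theory} 29 (1983), 42--47.
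\bibitem{LLH} J.~T. Lee, E.~Lau and Y.-C. Ho. The Witsenhausen counterexample: a hierarchical search approach for nonconvex optimization problems. \emph{IEEE Trans. Automat. Control} 46 (2001), 382--397.
\bibitem{LL} Y.~Lu and T.~Li. The exact boundary of linear optimality in Witsenhausen's counterexample. arXiv:2610.25853.
\bibitem{MS} S.~Mitter and A.~Sahai. Information and control: Witsenhausen revisited. In \emph{Learning, Control and Hybrid Systems}, Springer, 1999, 281--293.
\bibitem{MT13} O.~R. Musin and A.~S. Tarasov. The strong thirteen spheres problem. \emph{Discrete Comput. Geom.} 48 (2012), 128--141.
\bibitem{MT14} O.~R. Musin and A.~S. Tarasov. The Tammes problem for $N=14$. \emph{Exp. Math.} 24 (2015), 460--468.
\bibitem{QSDL} T.~Quartz, I.~O. Shevchenko, H.~De~Sterck and J.~Liu. Optimal transport, signaling structure and global bounds for Witsenhausen's counterexample. arXiv:2612.29310.
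\bibitem{V} C.~Villani. \emph{Topics in Optimal Transportation}. American Mathematical Society, 2003.
\bibitem{W} H.~S. Witsenhausen. A counterexample in stochastic optimum control. \emph{SIAM J. Control} 6 (1968), 131--147.
\bibitem{WV} Y.~Wu and S.~Verd\'u. Witsenhausen's counterexample: a view from optimal transport theory. In \emph{Proc. 50th IEEE Conference on Decision and Control and European Control Conference}, 2011.
\end{thebibliography}

\appendix
\section{The saving from a single cluster}\label{app}

\begin{proof}[Proof of Proposition~\ref{prop:one}]
\noindent\emph{Step 1: the overlap integral.}
Put $y_0:=\alpha-z=\alpha/2+\ell/\alpha$. Then $\phi(y_0)=p\,\phi(z)$, and $y_0/\alpha\to\frac12+\nu\in(0,1)$ by \eqref{eq:relations}. Use \eqref{eq:ratio}, integrate out the directions orthogonal to $e$, and substitute $e\cdot y=y_0+v/\alpha$. This gives
\[
\int\omega_{\alpha e,p}=\alpha\,\phi(y_0)\int_\R\frac{e^{-vy_0/\alpha-v^2/(2\alpha^2)}}{1+e^{-v}}\,dv .
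\]
By dominated convergence, the last integral tends to $\pi/\sin(\pi(\frac12+\nu))=\pi/\cos\pi\nu$. In terms of $v$ and the orthogonal coordinates, the ball in (i) eventually contains every bounded set. Restricting to it therefore gives the same limit, and (i) follows.

\smallskip
\noindent\emph{Step 2: expansion of $M$.}
Let $\mu:=\phi(\xi)/p$, $w:=\Gamma(\alpha,p)/p$ and $B:=\log(4\pi\beta L/e^2)$. The expansion of the Mills ratio gives $\mu^2=\xi^2+2+o(1)$, while $\xi^2=2\ell-\log(2\pi\mu^2)$. Hence
\[
\mu^2=2\ell-B+o(1).
\]
In particular, $2\sigma\mu\sim r_k$, so $w=\alpha(2\sigma\mu-\alpha)=o(L)$. Squaring $2\sigma\mu=\alpha+w/\alpha$ and using $4\sigma^2=1/(2\nu)$, we find
\[
D:=\alpha^2-\frac\ell\nu=-\frac B{2\nu}-2w+o(1+|w|).
\]
Thus $D=o(L)$ and $D^2/L=o(1+|w|)$. Expanding in $D$,
\[
\frac{z^2}2=\frac{\alpha^2}8-\frac\ell2+\frac{\ell^2}{2\alpha^2}=\frac\ell\beta+\frac{bD}2+O\Bigl(\frac{D^2}L\Bigr)=\frac\ell\beta-\frac{bB}{4\nu}-bw+o(1+|w|).
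\]
With $x:=H_kp^{1/\beta}/k^2$, this says that
\begin{equation}\label{eq:M}
M(\alpha,p)=k^2p\,x\,e^{bw+o(1+|w|)}.
\end{equation}
Set $x_*:=b^{-1}e^{-(1+\beta)/\beta}$, so that $p=p_k^*(x/x_*)^\beta$. The ratio in (ii) then equals
\begin{equation}\label{eq:psi}
\beta b\,(x/x_*)^\beta\bigl(w-xe^{bw+o(1+|w|)}\bigr).
\end{equation}

\smallskip
\noindent\emph{Step 3: optimization.}
The expression \eqref{eq:psi} is negative if $w\leq0$. For $x,w>0$ and $0\leq\eta\leq b/2$, define
\[
\psi_\eta(x,w):=\beta b\,(x/x_*)^\beta\bigl(w-xe^{(b-\eta)w-\eta}\bigr).
\]
For fixed $w$, the maximum in $x$ is attained only at $x=\frac{\beta w}{1+\beta}e^{\eta-(b-\eta)w}$. Its value is a constant multiple of $w^{1+\beta}e^{-\beta(b-\eta)w}$. Maximizing in $w$ gives
\[
\max\psi_\eta=e^{\beta\eta}\Bigl(\frac b{b-\eta}\Bigr)^{1+\beta}.
\]
The same computation shows that $\{\psi_\eta\geq\frac12\}$ is a compact subset of $(0,\infty)^2$. It also shows that $\psi_0$ attains its maximum $1$ only at $(x_*,w_*)$, where $w_*:=(1+\beta)/(\beta b)$.

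For each fixed $\eta\in(0,b/2]$ and small $k$, the expression \eqref{eq:psi} is at most $\psi_\eta(x,w)$ whenever $w>0$. Letting $\eta\downarrow0$ proves the inequality in (ii). If \eqref{eq:psi} tends to $1$, then $(x,w)$ eventually stays in the compact set $\{\psi_{b/2}\geq\frac12\}$. Hence $\psi_0(x,w)\to1$, so $x\to x_*$ and $p\sim p_k^*$.

For (iii), take $p=p_k^*$ and $\alpha:=\sigma\mu+\sqrt{\sigma^2\mu^2-w_*}$. This family is critical and has $(x,w)=(x_*,w_*)$. The two assertions follow from \eqref{eq:M} and \eqref{eq:psi}.
\end{proof}

\end{document}
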